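\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand\C{\mathbb C}
\newcommand\B{\mathbb B}
\newcommand\al{\alpha}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\vep{\varepsilon}
\newcommand\vt{\vartheta}
\newcommand\ove{\overline}
\newcommand\demo{\noindent Proof: }
\newcommand\fin{\hfill$\blacktriangleright$\par\medskip}
\numberwithin{equation}{section}
\title{A short proof of the minimum principle\\ for plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract:} We give an elementary proof of Zeriahi's three-circle minimum principle for plurisubharmonic functions. It uses only Jensen's formula, the inequalities of Hadamard and Harnack, and a Vitali selection of euclidean balls. The constants are explicit, and the coefficient of the logarithm is the optimal one, which the original statement excludes. The minimum principles for compact classes and for logarithmic potentials are obtained in the same way.

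\vskip 0.3cm
\noindent{\bf AMS 2020 Mathematical subject classification:} 31C10, 31B05, 32U05, 32U25.

\section{Introduction}

A holomorphic function of one variable whose growth is under control can be very small only on a few small discs. This minimum modulus principle rests on the lemma of Boutroux and Cartan (see \cite{Ca}, \cite{Le}). Zeriahi \cite{Ze} extended it to plurisubharmonic functions in $\C^n$, measuring the exceptional set by its Hausdorff content of dimension $2n-2+\al$. His main theorem, the {\it three-circle minimum principle} \cite[Theorem 6.3]{Ze}, applies to an arbitrary plurisubharmonic function on a ball.

The proof in \cite{Ze} has four stages. The pluricomplex Green potential is estimated by means of invariant projective masses and a covering by hyperbolic balls. The Poisson--Szeg\H o representation turns this into a lower bound on the ball. Uniform semicontinuity of Lelong numbers then gives a minimum principle for compact classes. Finally, one invokes the compactness of the class of normalized functions and a bound for its Lelong numbers, which goes back to Benelkourchi and Jennane \cite{BJ}.

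The purpose of this note is to replace these stages by two short lemmas about the mean $m_u(z,\vep)$ of a function $u$ over the sphere of centre $z$ and radius $\vep$. Outside small balls, $u(z)$ is at least $m_u(z,\vep)$ minus a constant (Lemma \ref{balls}). At {\it every} point, $m_u(z,\vep)$ is at least $\nu\log\vep$ minus a constant (Lemma \ref{means}). The theorem is the sum of these two inequalities. Its proof, in Sections 4 and 5, needs no currents, invariant potential theory, Lelong numbers or compactness of families of functions. It also reaches the limiting value of $\nu$, which is false for general compact classes.

The first lemma is Cartan's classical method of excluding balls. This method is used in \cite{Ze}, and versions of it can be found in \cite{BB} and \cite{Kh}. The simplification comes from applying it only below the scale $\vep$, and from treating all larger scales at once with the second lemma. In that lemma we keep the convexity argument by which Lelong numbers are bounded in \cite[Section 6]{Ze}, but we do not let the radius tend to zero. We then pass from maxima to means by Harnack's inequality, as in the usual proof that both define the same Lelong number.

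Other lower bounds of this kind are known. Brudnyi \cite{B1} proved inequalities in terms of Lebesgue measure, and a coefficient of the same form as ours occurs in his one-variable estimate \cite[Section 3.2]{B2}. Khabibullin \cite{Kh} treats subharmonic functions, for which the loss is a power of $\vep$ when $n\ge2$. Xie \cite{Xi} combines the euclidean Riesz decomposition with Harnack's inequality to obtain a Cartan estimate for holomorphic functions on real balls, with unspecified dimensional constants.

In Sections 6 and 7 we deduce from the first lemma the minimum principles for compact classes and for logarithmic potentials \cite[Theorems 6.1 and 4.2]{Ze}. The intermediate estimates of \cite[Section 5]{Ze} are not needed and are not reproved, and we do not discuss K\"ahler manifolds.

\section{The minimum principle in one and several variables}

We write $\B(z,r)$ for the open euclidean ball of centre $z$ and radius $r$ in $\C^n$, and put $\B_r:=\B(0,r)$, $\B:=\B_1$. Subharmonic and plurisubharmonic functions are assumed not to be identically $-\infty$ on any component. Countable families may be finite or empty.

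The classical principle reads as follows (see \cite[Chapter I]{Le}). Let $f$ be holomorphic on the disc $|z|\le 2eR$, with $f(0)=1$, and let $0<\eta<1$. Then, with an absolute constant $C$,
$$\log|f(z)|\ge-\log(C/\eta)\,\max_{|\zeta|=2eR}\log|f(\zeta)|$$
for $|z|\le R$, outside discs whose radii add up to at most $\eta R$.

To state its extension to $\C^n$, put
$$\nu(\si,\tau):=\frac1{\log\frac{1+\si\tau}{\si+\tau}},\qquad \si,\tau\in\,]0,1[.$$
Zeriahi's theorem asserts that for each $\nu>\nu(\si,\tau)$ there are $C,\eta_0>0$ with the following property. If $V$ is plurisubharmonic on $\B_R$, $0<\al\le2$ and $0<\eta<\eta_0$, then
\begin{equation}\label{three}
V(z)\ge\sup_{\B_{\si R}}V+\nu\log(\eta/C)\Bigl(\sup_{\B_R}V-\sup_{\B_{\si R}}V\Bigr)
\end{equation}
on $\B_{\tau R}$, outside countably many balls of radii $r_j\le\eta R$ with
$$\sum_jr_j^{2n-2+\al}<9^{n-1}(eR)^{2n-2+\al}\eta^\al/\al.$$
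A covering of this kind bounds the Hausdorff content of dimension $2n-2+\al$ of the exceptional set, since that content is the infimum of such sums.

\section{Projective masses and spherical means}

We recall the textbook facts that will be used (see \cite{HK}, \cite{Ho}, \cite{De}). Let $u$ be subharmonic near $\ove\B(z,r)$, and let $dS$ be the invariant probability measure on $\partial\B$. Put
$$m_u(z,r):=\int_{\partial\B}u(z+r\zeta)\,dS(\zeta),\qquad M_u(z,r):=\max_{\ove\B(z,r)}u,$$
and $m_u(z,0):=u(z)$. Let $\mu_u$ be the positive measure $\Delta u$ divided by the area of $\partial\B$. The projective mass is
$$\vt_u(z,t):=t^{2-2n}\mu_u(\B(z,t)).$$

{\it Jensen's formula} states that
\begin{equation}\label{jensen}
m_u(z,r)-m_u(z,s)=\int_s^r\vt_u(z,t)\,\frac{dt}t,\qquad 0\le s<r,
\end{equation}
both sides being $+\infty$ if $s=0$ and $u(z)=-\infty$. In particular $m_u(z,r)$ increases with $r$.

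{\it Harnack's inequality} will be used in the form
\begin{equation}\label{harnack}
M_u(z,r)-m_u(z,r)\le3^n\bigl(M_u(z,r)-M_u(z,r/2)\bigr).
\end{equation}
Indeed, the nonnegative superharmonic function $M_u(z,r)-u$ majorizes its Poisson integral on $\B(z,r)$, and on $\ove\B(z,r/2)$ the Poisson kernel with respect to $dS$ is at least $\frac34(\frac23)^{2n}\ge3^{-n}$.

{\it Hadamard's theorem} states that $M_u(z,r)$ is a convex function of $\log r$ when $u$ is plurisubharmonic.

In Sections 6 and 7 only, we also use that $\vt_u(z,t)$ increases with $t$ when $u$ is plurisubharmonic. Its limit $\vt_u(z)$ as $t\downarrow0$ is the Lelong number of $u$ at $z$.

\section{A lower bound by spherical means}

\begin{lem}\label{balls}
Let $\vep,\al,A>0$ and $X\subset\C^n$. Let $u$ be subharmonic on an open set containing $\ove\B(z,\vep)$ for every $z\in X$. Then there are countably many disjoint balls $\B(z_j,t_j)$, with $z_j\in X$ and $t_j<\vep$, such that, with $r_j:=3t_j$,
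\begin{equation}\label{good}
u(z)\ge m_u(z,\vep)-A\quad\text{for } z\in X\setminus\bigcup_j\B(z_j,r_j),
\end{equation}
\begin{equation}\label{size}
r_j^{2n-2+\al}\le\frac{9^{n-1}(3\vep)^\al}{A\al}\,\mu_u(\B(z_j,t_j))\quad\text{for every } j.
\end{equation}
\end{lem}

\demo Suppose that $z\in X$ and $u(z)<m_u(z,\vep)-A$. By (\ref{jensen}),
$$\int_0^\vep\vt_u(z,t)\,\frac{dt}t>A=\int_0^\vep A\al\,(t/\vep)^\al\,\frac{dt}t.$$
So the first integrand exceeds the second at some $t_z\in\,]0,\vep[$, that is,
$$\mu_u(\B(z,t_z))>A\al\,\vep^{-\al}\,t_z^{2n-2+\al}.$$
Thus all the balls $\B(z,t_z)$ satisfy (\ref{size}).

We now make Vitali's selection. For $k=0,1,\dots$ in turn, choose among the balls with $2^{-k-1}\vep\le t_z<2^{-k}\vep$ a maximal family whose members are disjoint from one another and from those chosen earlier. Each $\B(z,t_z)$ then meets a chosen ball $\B(z_j,t_j)$ with $t_z<2t_j$. Hence $|z-z_j|<3t_j$, which proves (\ref{good}). \fin

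\section{The three-circle minimum principle}

Fix $\si,\tau\in\,]0,1[$ and put
$$q:=\frac{\si+\tau}{1+\si\tau},\qquad \nu:=\nu(\si,\tau)=\frac1{\log(1/q)},\qquad\de:=\frac{1-\tau}2,$$
$$C_1:=\frac2q\Bigl(\frac4{q\de}\Bigr)^{3^n},\qquad L:=\frac\nu\de\log\frac{C_1}\de.$$

\begin{lem}\label{means}
Let $u\le0$ be plurisubharmonic on $\B$, with $\sup_{\B_\si}u\ge-1$. Then
\begin{equation}\label{mean}
m_u(z,r)\ge\nu\log(r/C_1)\quad\text{for } |z|\le\tau,\ 0<r\le\de,
\end{equation}
and $\mu_u(\B_{1-\de})\le L$.
\end{lem}

\demo Fix $z$ with $|z|\le\tau$, and choose $a$ with $|a|\le\si$ and $u(a)\ge-1$. We first join $z$ to $a$ by a disc. A complex line through both points meets $\B$ in the set
$$\{c+\la v\,;\,|\la|<1\},\quad\text{where } c\perp v,\ \ |c|^2+|v|^2=1.$$
On this set $|c+\la v|\ge|\la|$, so the parameters of $z$ and $a$ satisfy $|\la_z|\le\tau$ and $|\la_a|\le\si$. Put
$$f(w):=c+\frac{w+\la_z}{1+\ove\la_zw}\,v,\qquad|w|<1.$$
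Then $|f(w)-z|\le|w|(1-|\la_z|^2)/(1-|\la_z|)\le2|w|$. Moreover $a=f(w_a)$ with $|w_a|\le q$, because
$$1-|w_a|^2=\frac{(1-|\la_a|^2)(1-|\la_z|^2)}{|1-\ove\la_z\la_a|^2}\ge\frac{(1-\si^2)(1-\tau^2)}{(1+\si\tau)^2}=1-q^2.$$

The function $\varphi(s):=\max_{|w|\le s}u(f(w))$ is nonpositive and convex in $\log s$ on $]0,1[$. For $s\le q$, convexity between $s$ and a radius tending to $1$ gives
$$-1\le\varphi(q)\le\frac{\log q}{\log s}\,\varphi(s),$$
so $\varphi(s)\ge\nu\log s$. Write $M(r):=M_u(z,r)$. Taking $s=qr/2$, we obtain
$$M(r)\ge\varphi(qr/2)\ge\nu\log(qr/2),\qquad0<r\le\de.$$
Since $M$ is also nonpositive and convex in $\log r$,
$$M(r)-M(r/2)\le M(\de)-M(\de/2)\le\nu\log\frac4{q\de}.$$
Inserting the last two inequalities in (\ref{harnack}) gives (\ref{mean}).

Finally, (\ref{jensen}) at the origin, together with $u\le0$ and $\de<1-\de$, yields
$$\de\,\mu_u(\B_{1-\de})\le\int_{1-\de}^1\vt_u(0,t)\,\frac{dt}t\le-m_u(0,1-\de)\le-m_u(0,\de).$$
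By (\ref{mean}), the last term is at most $\de L$. \fin

We can now prove the main theorem.

\begin{thm}\label{main}
Let $\si,\tau\in\,]0,1[$. There is a constant $C=C(n,\si,\tau)>1$ such that for any $R>0$, any plurisubharmonic function $V$ on $\B_R$, any $\al>0$ and any $\eta\in\,]0,1]$, the lower bound
$$V(z)\ge\sup_{\B_{\si R}}V+\nu(\si,\tau)\log(\eta/C)\Bigl(\sup_{\B_R}V-\sup_{\B_{\si R}}V\Bigr)$$
holds on $\B_{\tau R}$ outside countably many balls of radii $r_j<\eta R$ satisfying
$$\sum_jr_j^{2n-2+\al}<R^{2n-2+\al}\eta^\al/\al.$$
\end{thm}

\demo By scaling we may take $R=1$. There is nothing to prove if $V$ is constant or unbounded above. Otherwise the maximum principle allows us to define
$$u:=\frac{V-\sup_\B V}{\sup_\B V-\sup_{\B_\si}V},$$
and $u$ satisfies the hypotheses of Lemma \ref{means}.

Apply Lemma \ref{balls} with $X=\B_\tau$, $\vep=\de\eta/3$ and $A=9^{n-1}L$. Then $r_j<\eta$. The disjoint balls $\B(z_j,t_j)$ lie in $\B_{\tau+\de}=\B_{1-\de}$, whose mass is at most $L$. Summing (\ref{size}), we get
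$$\sum_jr_j^{2n-2+\al}\le(\de\eta)^\al/\al<\eta^\al/\al.$$
For $z\in\B_\tau$ outside the balls $\B(z_j,r_j)$, (\ref{good}) and (\ref{mean}) give
$$u(z)\ge\nu\log(\vep/C_1)-A=\nu\log(\eta/C),\qquad C:=3C_1e^{A/\nu}/\de.$$
This implies the bound for $V$, since $\sup_\B V\ge\sup_{\B_\si}V$. \fin

As $\log(\eta/C)<0$, inequality (\ref{three}) follows for every $\nu\ge\nu(\si,\tau)$. So Theorem \ref{main} contains the theorem recalled in Section 2. It also gives the direct analogue of the classical principle \cite[Corollary 6.4]{Ze}.

\begin{cor}
There is a constant $C'=C'(n)>1$ with the following property. If $V$ is plurisubharmonic on $\B_{2eR}$ with $V(0)=0$, and if $\al>0$ and $0<\eta\le1$, then
$$V(z)\ge-\log(C'/\eta)\sup_{\B_{2eR}}V$$
on $\B_R$ outside countably many balls of radii $r_j<\eta R$ satisfying
$$\sum_jr_j^{2n-2+\al}<(2e)^{2n-2}R^{2n-2+\al}\eta^\al/\al.$$
\end{cor}

\demo Apply Theorem \ref{main} with $\si=\tau=1/(2e)$, replacing $R$ by $2eR$ and $\eta$ by $\eta/(2e)$. Here $\nu(\si,\tau)<1$ and $\sup_{\B_R}V\ge0$, so we may take $C'=2eC$. \fin

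\noindent{\bf Remark:} The coefficient $\nu(\si,\tau)$ cannot be lowered. Suppose that the theorem holds with a coefficient $\nu'>0$. Take $R=1$, $\al=2$, $0<b<\tau$ and
$$V(z):=\log\Bigl|\frac{z_1-b}{1-bz_1}\Bigr|.$$
Then $\sup_\B V=0$ and $\sup_{\B_\si}V=-1/\nu(\si,b)$. The lower bound fails at the points of $\B_\tau$ where $|z_1-b|<c\,\eta^{\nu'/\nu(\si,b)}$, with $c>0$ independent of $\eta$. This set must have volume $O(\eta^2)$ as $\eta\downarrow0$, which forces $\nu'\ge\nu(\si,b)$. Now let $b\uparrow\tau$.

\section{The minimum principle for compact classes}

For a compact class, the conclusions of Lemma \ref{means} are replaced by the semicontinuity argument used in \cite{Ze}, which we include. The result is \cite[Theorem 6.1]{Ze}, without the factor $N9^{n-1}$ that appears there in the bound for the radii.

\begin{thm}\label{compact}
Let $\Omega\subset\C^n$ be open, let $K\subset\Omega$ be compact, and let $\mathcal U\subset PSH(\Omega)$ be compact in $L^1_{loc}(\Omega)$. Then
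$$\vt:=\sup\{\vt_u(z)\,;\,u\in\mathcal U,\ z\in K\}<+\infty.$$
For each $\nu>\vt$ there is a constant $C>0$ such that for any $u\in\mathcal U$, $\al>0$ and $\eta\in\,]0,1]$, the lower bound
$$u(z)\ge-\nu\log(C/\eta)$$
holds on $K$ outside countably many balls of radii $r_j<\eta$ satisfying $\sum_jr_j^{2n-2+\al}<\eta^\al/\al$.
\end{thm}

\demo Choose $\de_0\in\,]0,1[$ with $K':=\{z\,;\,\mathrm{dist}(z,K)\le\de_0\}\subset\Omega$. For each test function $\chi$, the map $u\mapsto\int\chi\,d\mu_u$ is continuous on $\mathcal U$. Hence there is $L>0$ which bounds both $\mu_u(K')$ and $\int_{K'}|u|$ for all $u\in\mathcal U$. In particular $\vt\le L\de_0^{2-2n}$.

Given $(u_0,z_0)\in\mathcal U\times K$, choose $s<\de_0$ with $\vt_{u_0}(z_0,s)<\nu$, and then $t<s$ with $\mu_{u_0}(\B(z_0,s))<\nu t^{2n-2}$. Let $0\le\chi\le1$ be a test function on $\B(z_0,s)$ equal to $1$ near $\ove\B(z_0,t)$. For $(u,z)$ near $(u_0,z_0)$ we have
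$$\mu_u(\B(z,t))\le\int\chi\,d\mu_u<\nu t^{2n-2}.$$
Finitely many such neighbourhoods cover $\mathcal U\times K$. If $\de$ is the least of the corresponding radii $t$, monotonicity gives $\vt_u(z,r)\le\nu$ for all $u\in\mathcal U$, $z\in K$ and $r\le\de$.

The mean $m_u(z,\de)$ is at least the mean of $u$ over $\B(z,\de)$, and so at least $-L'$, where $L':=L/\mathrm{vol}(\B_\de)$. By (\ref{jensen}),
$$m_u(z,\vep)\ge\nu\log(\vep/\de)-L',\qquad0<\vep\le\de.$$
Apply Lemma \ref{balls} with $X=K$, $\vep=\de\eta/3$ and $A=9^{n-1}L$. The disjoint balls lie in $K'$, so (\ref{size}) gives the bound for the radii. Inequality (\ref{good}) gives the lower bound with $C=3e^{(L'+A)/\nu}$. \fin

\noindent{\bf Remark:} Here one cannot take $\nu=\vt$. Let $\mathcal U$ consist of the function $u(z)=\log|z|-\sqrt{-\log|z|}$ on the unit disc, and let $K=\ove\B_{1/2}$. Then $\vt=1$. The set $\{u<\log(\eta/C)\}$ is a disc whose radius $r$ satisfies $r/\eta\to+\infty$ as $\eta\downarrow0$, so its area is not $O(\eta^2)$.

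\section{The minimum principle for logarithmic potentials}

A {\it logarithmic potential}, in the sense of \cite{Ze}, is a plurisubharmonic function $V$ on $\C^n$ with $V(z)\le\log^+|z|+O(1)$ whose Robin function
$$\rho_V(\zeta):=\limsup_{\la\in\C,\ \la\to\infty}\bigl(V(\la\zeta)-\log|\la|\bigr),\qquad|\zeta|=1,$$
satisfies $\int_{\partial\B}\rho_V\,dS=0$. This integral is the Fubini--Study mean of $\rho_V$ on $\mathbb P^{n-1}$.

The next statement is \cite[Theorem 4.2]{Ze}, with the constants $5e$ and $5^{2n-2}$ replaced by $4e$ and $9^{n-1}$. The standard homogenization of $V$ (see \cite{BT}) takes the place of the representation formula used there.

\begin{thm}
Let $V$ be a logarithmic potential and let $\al,\eta>0$. Then the lower bound
$$V(z)\ge-\log(4e/\eta)$$
holds on $\C^n$ outside countably many balls $\B(z_j,r_j)$ with $r_j<\eta$ and
$$\sum_{\B(z_j,r_j)\cap\B_R\ne\emptyset}r_j^{2n-2+\al}<9^{n-1}(R+\eta)^{2n-2}\eta^\al/\al\quad\text{for all } R>0.$$
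\end{thm}

\demo The function $H(\la,w):=V(w/\la)+\log|\la|$ is plurisubharmonic for $\la\ne0$ and is at most $\log\max(|\la|,|w|)+O(1)$. Being locally bounded above, it extends across $\{\la=0\}$ to a plurisubharmonic function on $\C^{n+1}$. For $|\zeta|=1$, upper semicontinuity and the sub-mean value inequality for $\la\mapsto H(\la,\la z+\zeta)$ on the circle $|\la|=1/\vep$ give
$$\rho_V(\zeta)\le H(0,\zeta)\le\frac1{2\pi}\int_0^{2\pi}V(z+\vep e^{i\theta}\zeta)\,d\theta-\log\vep.$$
Integrating in $\zeta$, we obtain $m_V(z,\vep)\ge\log\vep$ for all $z\in\C^n$ and $\vep>0$.

Next, (\ref{jensen}) and monotonicity give $\vt_V(0,t)\log(r/t)\le\log r+O(1)$ as $r\to+\infty$. Hence $\mu_V(\B_t)\le t^{2n-2}$ for all $t>0$.

Apply Lemma \ref{balls} with $X=\C^n$, $\vep=\eta/4$ and $A=1$. Then (\ref{good}) gives the lower bound. If $\B(z_j,r_j)$ meets $\B_R$, then $\B(z_j,t_j)\subset\B_{R+\eta}$. Summing (\ref{size}) over these disjoint balls gives the bound for the radii. \fin

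\end{document}
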